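\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SFH}{SFH}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\HFK}{HFK}
\DeclareMathOperator{\CF}{CF}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{On zero surgery on null-homotopic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ni conjectured that zero surgery on a null-homotopic knot in a closed $3$-manifold detects both the genus of the knot and whether it is fibered. We prove this for knots that lift, in some double cover, to two unknots with linking number zero. We prove the statement about genus even when the double cover is defined only over a submanifold with incompressible boundary. In particular it holds, in every closed $3$-manifold, for the boundary of any balanced, totally knotted clasp disk. The main step extends Gabai's theorem on zero surgery to a class of links containing the Brunnian links with at least three components. The general case of the conjecture remains open.
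\end{abstract}

\maketitle

Let $K$ be a null-homologous knot in a closed, connected, oriented $3$-manifold $Y$. Write $X$ for its exterior and $Y_0$ for its zero surgery. Assume that $X$ is irreducible and is not a solid torus. A \emph{Seifert class} is a class $\phi\in H^1(X;\Z)$ taking the value one on the meridian of $K$. It extends uniquely over $Y_0$. Capping off a surface dual to $\phi$ gives an inequality of Thurston norms:
\begin{equation}\label{eq:cap}
x_{Y_0}(\phi)\leq x_X(\phi)-1.
\end{equation}
Following Ni~\cite{NiSpheres}, but phrasing his first condition in terms of norms, we say that $K$ has \emph{Property G} if the following hold for every Seifert class $\phi$:
\begin{enumerate}
\item[(G1)] inequality~(\ref{eq:cap}) is an equality;
\item[(G2)] if $\phi$ is a fibered class on $Y_0$, then it is a fibered class on $X$.
\end{enumerate}

Gabai established Property G for knots in $S^3$, and for knots in reducible manifolds with torsion-free first homology~\cite{GabaiIII}. Ni established it for knots in manifolds containing a non-separating sphere~\cite{NiSpheres}. It fails for null-homologous knots in general. Ni conjectured that it holds for every \emph{null-homotopic} knot~\cite{NiR}. For these knots, condition (G2) is a version of a question of Boileau~\cite[Problem 1.80C]{Kirby}. Towards the conjecture, Hom-Lidman showed that zero surgery on a non-trivial null-homotopic knot in an irreducible rational homology sphere contains no non-separating sphere~\cite{HomLidman}, and Ni extended this to general ambient manifolds~\cite{NiR}.

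We do not prove the full conjecture. We prove it under a hypothesis on the null-homotopy, with no assumption that $Y$ is reducible or has small Floer homology. Here an \emph{unknot} is a knot bounding an embedded disk, and all covers are connected.

\begin{theorem}\label{thm:cover}
Let $K\subset Y$ be a knot with irreducible exterior. Suppose that $Y$ has a double cover in which the preimage of $K$ consists of two unknots with linking number zero. Then $K$ has Property G.
\end{theorem}

A homology sphere has no double covers. For condition (G1), however, the cover only needs to be defined over part of $Y$.

\begin{theorem}\label{thm:relative}
Let $K\subset Y$ be a knot with irreducible exterior $X$. Let $W\subset Y$ be a compact, connected, codimension zero submanifold that contains $K$ in its interior. Suppose that $\partial W$ is incompressible in $X$, and that $W$ has a double cover in which the preimage of $K$ consists of two unknots with linking number zero. Then $K$ satisfies (G1).
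\end{theorem}

There is a natural choice of $W$. A null-homotopic knot can be unknotted by crossing changes, so it bounds a \emph{clasp disk} $\Delta$, an immersed disk whose only singularities are disjoint clasp arcs. A regular neighborhood $\nu(\Delta)$ is a handlebody whose genus is the number of clasps. We call $\Delta$ \emph{balanced} if $K$ meets the interior of $\Delta$ algebraically zero times, that is, if there are as many positive clasps as negative ones. We call it \emph{totally knotted} if it has at least one clasp and the exterior of $\nu(\Delta)$ is irreducible with incompressible boundary.

\begin{corollary}\label{cor:clasp}
In any closed, oriented $3$-manifold, the boundary of a balanced, totally knotted clasp disk satisfies (G1).
\end{corollary}

Such knots are plentiful. By a theorem of Myers~\cite{Myers}, the neighborhood of any clasp disk with at least two clasps can be re-embedded in any given $Y$ so that the disk becomes totally knotted.

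These results are deduced from a theorem about links. Let $L=K_1\cup\dots\cup K_n$ be an oriented link in $Y$ with exterior $X$. We call $L$ \emph{algebraically split} if each $K_i$ has a longitude $\lambda_i$ that is null-homologous in $X$. In that case $Y_0$ denotes the filling of $X$ along all of the $\lambda_i$, and a Seifert class is a class taking the value one on every meridian $\mu_i$.

\begin{definition}
An algebraically split link $L$ with $n\geq 2$ components is \emph{weakly Brunnian} if, for each $i$, some component of $L\setminus K_i$ bounds an embedded disk disjoint from the other components of $L\setminus K_i$.
\end{definition}

Brunnian links with at least three components are weakly Brunnian. So are links consisting of two unknots with linking number zero.

\begin{theorem}\label{thm:links}
Let $L\subset Y$ be a weakly Brunnian link with $n$ components and irreducible exterior $X$, and let $\phi$ be a Seifert class. Then:
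\begin{enumerate}
\item $Y_0$ contains no non-separating sphere;
\item $x_{Y_0}(\phi)=x_X(\phi)-n$;
\item if $\phi$ is fibered on $Y_0$, then it is fibered on $X$.
\end{enumerate}
\end{theorem}

The proof fills the components of $L$ one at a time. At each stage, we close off the other unfilled tori with a manifold in which the longitude bounds a planar surface. This turns a spanning disk into a non-separating sphere, so that the results of~\cite{NiSpheres} apply. The auxiliary manifold is not fibered, so for the last conclusion we use sutured Floer homology to cancel its contribution.

Section~\ref{sec:review} collects the facts that we need about the Thurston norm and Floer homology. We prove Theorem~\ref{thm:links} in Section~\ref{sec:links}, and the results on null-homotopic knots in Section~\ref{sec:knots}.

\section{The Thurston norm and Floer homology}\label{sec:review}

All manifolds and surfaces are compact and oriented. Incompressible surfaces have no sphere components. We use the same symbol for a cohomology class, its restrictions, and its specified extensions.

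\subsection{The Thurston norm}
For a surface $S$, let $x(S)$ be the sum of $\max\{0,-\chi\}$ over its components. The Thurston norm $x_M(\phi)$ of a class $\phi\in H^1(M;\Z)$ is the minimum of $x(S)$ over properly embedded surfaces dual to $\phi$~\cite{Thurston}. Suppose that $\partial M$ is a possibly empty union of tori. We will use the following standard facts.
\begin{enumerate}
\item[(T1)] Pulling back to a cover of degree $d$ multiplies the norm by $d$~\cite[Corollary 6.13]{GabaiI}.
\item[(T2)] If a map $(S,\partial S)\to(M,\partial M)$ represents the class dual to $\phi$, then $x(S)\geq x_M(\phi)$~\cite[Corollary 6.18]{GabaiI}.
\item[(T3)] The norm is additive under connected sum, and under cutting along incompressible tori~\cite[Proposition 3.5]{EN}.
\item[(T4)] If $\partial M$ is incompressible and $M$ contains no non-separating sphere, then every class has a norm minimizing dual surface that has no sphere or disk components and meets each boundary torus in parallel, coherently oriented, essential curves.
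\end{enumerate}

We also need two theorems on surgery in the presence of a non-separating sphere.

\begin{theorem}\label{thm:known}
Let $Z$ be a closed $3$-manifold containing a non-separating sphere, and let $J\subset Z$ be a knot with irreducible exterior.
\begin{enumerate}
\item \textup{(Ni~\cite{NiSpheres})} If $J$ is null-homologous, then it has Property G.
\item \textup{(Scharlemann~\cite{Scharlemann})} If a non-trivial surgery on $J$ is reducible, then $J$ is a cable and the surgery slope is that of the cabling annulus.
\end{enumerate}
\end{theorem}

The following form of these results is suited to induction.

\begin{lemma}\label{lem:step}
Let $J$ be a null-homologous knot in a closed $3$-manifold $Z$, with exterior $E$ and zero surgery $Z_0$. Suppose that $Z$ contains a non-separating sphere and that $E$ does not. Then $Z_0$ contains no non-separating sphere, and $x_{Z_0}(\phi)=x_E(\phi)-1$ for every Seifert class $\phi$.
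\end{lemma}

\begin{proof}
Write $E=E'\# B$, with $E'$ irreducible and $B$ closed. The manifold $B$ has no $S^1\times S^2$ summand, so the meridional filling of $E'$ has one. By (T3) we may therefore assume that $E$ is irreducible. It is not a solid torus, since otherwise $Z$ would be $S^3$. The equality of norms is now Theorem~\ref{thm:known}(1).

Suppose that $Z_0$ is reducible. By Theorem~\ref{thm:known}(2), $J$ is a cable with $p\geq 2$ strands of a knot $J'$, and the surgery is along the cabling slope. Thus $Z_0$ is the connected sum of a lens space of order $p$ and a surgery on $J'$ whose slope has distance $p$ from the meridian. The exterior of $J'$ is irreducible because $E$ is. Cabling slopes have distance one from the meridian, so Theorem~\ref{thm:known}(2) shows that this surgery on $J'$ is irreducible. Hence $Z_0$ has no $S^1\times S^2$ summand.
\end{proof}

We now fix the manifold used to close off boundary tori. By~\cite{Myers}, the circle $S^1\times\{*\}\subset S^1\times S^2$ is homotopic to a knot with hyperbolic exterior. Call this exterior $C$. Let $l\subset\partial C$ be the meridian of the knot, and let $m$ be a longitude. Then $C$ has the following properties.
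\begin{enumerate}
\item[(C1)] $C$ is irreducible and $\partial C$ is incompressible.
\item[(C2)] $H_2(C)=0$, and $H^1(C)$ is generated by a class $\phi_C$ with $\phi_C(m)=1$ and $\phi_C(l)=0$.
\item[(C3)] The class $\phi_C$ is dual to a connected planar surface $P$, all of whose boundary components are parallel to $l$.
\end{enumerate}
For the last property, intersect $C$ with a sphere $\{*\}\times S^2$. The components of $\partial P$ are not coherently oriented.

\subsection{Floer homology}
We work over $\F=\Z/2$. If $R$ is a closed connected surface of genus $g\geq2$ in a closed manifold $Z$, let $\HF^+(Z|R)$ be the sum of the groups $\HF^+(Z,\mathfrak s)$ with $\langle c_1(\mathfrak s),[R]\rangle=2g-2$. This is finite dimensional. We use the following properties of the sutured Floer homology of balanced sutured manifolds.
\begin{enumerate}
\item[(S1)] $\SFH$ is unchanged by decomposition along product disks, and it takes disjoint unions to tensor products~\cite{JuhaszDiscs}.
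\item[(S2)] Suppose that $M''$ is obtained by decomposing $M'$ along a connected surface whose boundary is non-empty and lies in the sutures. Then $\SFH(M'')$ is a summand of $\SFH(M')$~\cite[Theorem 1.3]{JuhaszDecomp}.
\item[(S3)] If $M$ is taut, then $\dim\SFH(M)\geq 1$, with equality only if $M$ is a product~\cite[Theorems 1.4 and 9.7]{JuhaszDecomp}; see also~\cite{NiErratum}.
\item[(S4)] Let $M$ be connected, with a single suture. Attach $T\times I$ along the suture, where $T$ is a connected surface of positive genus with one boundary component. Identify the two resulting closed boundary surfaces, obtaining a closed manifold $Z$ containing a surface $R$. If $R$ has genus at least two, then $\SFH(M)\cong\HF^+(Z|R)$~\cite[Theorem 24]{Lekili}.
\end{enumerate}

The next lemma is extracted from Ni's proof of Theorem~\ref{thm:known}(1), which adapts~\cite[Corollary 4.5]{OS} to twisted coefficients.

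\begin{lemma}\label{lem:floer}
Let $J$ be a knot in a closed $3$-manifold $Z$ that contains a non-separating sphere. Let $F$ be a Seifert surface for $J$ of genus $g\geq2$, let $\widehat F\subset Z_0$ be the capped-off surface, and let $M$ be the sutured manifold complementary to $F$. If $H_2(M)=0$, then
\[
\dim\SFH(M)\leq\dim\HF^+(Z_0|\widehat F).
\]
\end{lemma}

\begin{proof}
Choose a curve $\omega$ in the exterior of $J$ that has non-zero algebraic intersection with the sphere. Use it to twist all coefficients over the Novikov field $\Lambda$. Then $\HF^+(Z;\Lambda)=0$~\cite{NiSpheres}.

Let $\mathcal C$ be the twisted knot Floer complex of $J$, with Alexander grading determined by $[F]$. Since $\HF^+(Z;\Lambda)$ vanishes, the integer surgery exact sequence, the large surgery formula and the adjunction inequality give
\[
\HF^+(Z_0|\widehat F;\Lambda)\cong H_*\big(\mathcal C\{i\geq 0\text{ or }j\geq g-1\}\big).
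\]
The complex on the right has the subcomplex $\mathcal C\{i<0,\ j\geq g-1\}$, whose homology is $\widehat{\HFK}(Z,J,[F],g;\Lambda)$. The quotient computes $\HF^+(Z;\Lambda)$, so it is acyclic. Therefore
\begin{equation}\label{eq:top}
\HF^+(Z_0|\widehat F;\Lambda)\cong\widehat{\HFK}(Z,J,[F],g;\Lambda).
\end{equation}
Juh\'asz identifies the extremal summand of knot Floer homology with $\SFH(M)$ by matching generators and holomorphic disks in suitable diagrams~\cite[Theorem 1.5]{JuhaszDecomp}. The right side of~(\ref{eq:top}) is thus the sutured Floer homology of $M$ twisted by a class in $H^2(M;\mathbb R)$. This group is zero, so both sides of~(\ref{eq:top}) have dimension $\dim\SFH(M)$.

It remains to compare twisted and untwisted coefficients on $Z_0$. Both versions of $\HF^+(Z_0|\widehat F)$ are finite dimensional, so both are annihilated by $U^N$ for some $N$. In each case, the subcomplex $\ker U^N\subset\CF^+(Z_0|\widehat F)$ then has homology of exactly twice the dimension. The two subcomplexes are obtained from one finitely generated free complex over $\F[t,t^{-1}]$, by extending scalars to $\Lambda$ and by setting $t=1$ respectively. The rank of the differential cannot increase under specialization, and the inequality follows.
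\end{proof}

\section{Zero surgery on weakly Brunnian links}\label{sec:links}

In this section we prove Theorem~\ref{thm:links}. Let $L$, $X$ and $\phi$ be as in its statement. Write $T_i$ for the boundary torus of $X$ corresponding to $K_i$. Since $X$ is irreducible and has at least two boundary tori, each $T_i$ is incompressible.

For $0\leq k\leq n$, let $X_k$ be the result of filling $T_1,\dots,T_k$ along $\lambda_1,\dots,\lambda_k$. Thus $X_0=X$ and $X_n=Y_0$. Let $C_i$ be a copy of $C$, attached to $T_i$ by identifying $l$ with $\lambda_i$ and $m$ with $\mu_i$, and oriented compatibly. Set
\[
N_k=X_k\cup C_{k+1}\cup\dots\cup C_n,
\qquad
E_k=X_{k-1}\cup C_{k+1}\cup\dots\cup C_n,
\]
where $E_k$ is defined for $k\geq 1$. We extend $\phi$ over these manifolds using $\phi_C$.

The manifold $N_k$ is closed, while $\partial E_k=T_k$. Let $Z_k$ be the filling of $E_k$ along $\mu_k$, and regard $K_k$ as a knot in $Z_k$. Since $\phi(\mu_k)=1$ and $\phi(\lambda_k)=0$, this knot is null-homologous, $\phi$ is a Seifert class for it, and its zero surgery is $N_k$.

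\begin{lemma}\label{lem:sphere}
Each $Z_k$ contains a non-separating sphere.
\end{lemma}

\begin{proof}
Since $L$ is weakly Brunnian, there is a $j\neq k$ such that $\lambda_j$ bounds a disk $D$ in the filling of $X$ along $\mu_k$. If $j<k$, cap off $D$ with a meridian disk of the solid torus attached to $T_j$. If $j>k$, cap off every boundary component of the planar surface $P\subset C_j$ with a parallel copy of $D$. In both cases we obtain an embedded sphere in $Z_k$ whose algebraic intersection with $\mu_j$ is $\pm1$.
\end{proof}

\begin{proposition}\label{prop:norm}
For $0\leq k\leq n$, the manifold $N_k$ contains no non-separating sphere, $\partial X_k$ is incompressible in $X_k$, and $x_{X_k}(\phi)=x_X(\phi)-k$.
\end{proposition}

\begin{proof}
We induct on $k$. The manifold $N_0$ is a union of irreducible manifolds along incompressible tori, so it is irreducible. This gives the case $k=0$.

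Let $k\geq1$. Since $E_k$ is a submanifold of $N_{k-1}$, it contains no non-separating sphere. By Lemmas~\ref{lem:sphere} and~\ref{lem:step}, neither does $N_k$, and
\begin{equation}\label{eq:step}
x_{N_k}(\phi)=x_{E_k}(\phi)-1.
\end{equation}

Suppose that some $T_j$ with $j>k$ compresses in $X_k$. The class $\phi$ vanishes on the boundary of a compressing disk, so that boundary has slope $\lambda_j$. Capping off $P\subset C_j$ with copies of the disk produces a non-separating sphere in $N_k$, which is impossible. Hence $\partial X_k$ is incompressible.

We may now apply (T3) to both sides of~(\ref{eq:step}). The contributions of the $C_i$ cancel, leaving $x_{X_k}(\phi)=x_{X_{k-1}}(\phi)-1$.
\end{proof}

\begin{proposition}\label{prop:fiber}
Let $1\leq k\leq n$. If $\phi$ is fibered on $X_k$, then it is fibered on $X_{k-1}$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the fiber of $X_k$. It is connected, since $\phi(\mu_k)=1$, and it has one boundary component on each torus of $\partial X_k$. It has positive genus, since otherwise it would cap off to a non-separating sphere in $Y_0=N_n$. In particular $X_k$ is irreducible. The core of the solid torus attached to $T_k$ is homologically non-trivial in $X_k$, so it does not lie in a ball. It follows that $X_{k-1}$ is irreducible, and hence so is $E_k$.

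If $k=n$, then $E_n=X_{n-1}$, and the result follows from Lemma~\ref{lem:sphere} and Theorem~\ref{thm:known}(1). Assume from now on that $k<n$.\medskip

\noindent\textbf{Step 1: a surface in $X_{k-1}$.} Choose a norm minimizing surface $F\subset X_{k-1}$ dual to $\phi$ as in (T4). It has one boundary component on each of $T_k,\dots,T_n$. The component meeting $T_k$ is not an annulus, because $\partial X_k$ is incompressible. Capping off along $T_k$ therefore lowers $x$ by one. By Proposition~\ref{prop:norm}, the result is norm minimizing in $X_k$.

A norm minimizing surface in this fibered class has a component isotopic to $\Sigma$~\cite{Thurston}. Here the remaining components are tori whose union is dual to the zero class. The capped-off surface meets the core of the filling exactly once, so these tori miss the core, and we discard them. Thus we may assume that $F$ is a once-punctured copy of $\Sigma$.

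Let $M$ be the sutured manifold obtained by cutting $X_{k-1}$ along $F$. It is the exterior of an arc in $\Sigma\times I$ that joins $\Sigma\times\{0\}$ to $\Sigma\times\{1\}$. By the Mayer-Vietoris sequence, the inclusion of either copy of $F$ in $M$ is a homology isomorphism. We must show that $M$ is a product.\medskip

\noindent\textbf{Step 2: a Seifert surface in $Z_k$.} Let $G\subset C$ be a connected norm minimizing surface dual to $\phi_C$ with boundary $l$. It has positive genus. Let $Q$ be the result of cutting $C$ along $G$. The group $H_2(Q)$ injects into $H_2(C)$, so it vanishes. Write $G_i$ and $Q_i$ for the copies associated to $C_i$.

The surface $F'=F\cup G_{k+1}\cup\dots\cup G_n$ is a Seifert surface for $K_k\subset Z_k$ of genus at least two. It is norm minimizing by (T3). Its complementary sutured manifold is
\[
M'=M\cup Q_{k+1}\cup\dots\cup Q_n,
\]
where the pieces meet along annuli with cores $\lambda_{k+1},\dots,\lambda_n$. These curves comprise all but one of the boundary components of $F$, so they are independent in $H_1(M)$. Hence $H_2(M')=0$. Lemmas~\ref{lem:sphere} and~\ref{lem:floer} give
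\begin{equation}\label{eq:upper}
\dim\SFH(M')\leq\dim\HF^+(N_k|\widehat{F'}).
\end{equation}

\noindent\textbf{Step 3: cancelling the contribution of $C$.} Consider the union of $R_+(M)$, the gluing annuli, and the surfaces $R_-(Q_i)$, pushed into $M'$. This is a copy of $F'$ whose boundary is the suture. It decomposes $M'$ into the two sutured manifolds
\[
M_1=M\cup\bigcup_{i>k}(G_i\times I),
\qquad
M_2=(F\times I)\cup\bigcup_{i>k}Q_i.
\]
Both are taut, since they are cut from the irreducible manifold $E_k$ by connected norm minimizing Seifert surfaces. By (S1) and (S2),
\begin{equation}\label{eq:lower}
\dim\SFH(M_1)\cdot\dim\SFH(M_2)\leq\dim\SFH(M').
\end{equation}

Choose $2g(\Sigma)$ disjoint arcs in $F$, with ends on $\lambda_k$, that cut $F$ into a connected planar surface $F_0$ with the same number of boundary components. They determine product disks in $M_2$. Decomposing along these gives
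\[
M_3=(F_0\times I)\cup\bigcup_{i>k}Q_i,
\]
which is connected and has a single suture. On the other hand, cutting $N_k$ along $\widehat{F'}$ gives $(\Sigma\times I)\cup\bigcup_{i>k}Q_i$. This is $M_3\cup(T\times I)$, where $T$ has genus $g(\Sigma)\geq1$ and one boundary component. By (S1) and (S4),
\begin{equation}\label{eq:closure}
\dim\HF^+(N_k|\widehat{F'})=\dim\SFH(M_3)=\dim\SFH(M_2).
\end{equation}

The last dimension is positive by (S3). Combining~(\ref{eq:upper}), (\ref{eq:lower}) and~(\ref{eq:closure}) gives $\dim\SFH(M_1)\leq1$, so $M_1$ is a product by (S3). The annuli that cut $M$ from $M_1$ are incompressible and run from $R_-(M_1)$ to $R_+(M_1)$, so they are isotopic to vertical annuli. Thus $M$ is a product, and $F$ is a fiber of $X_{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:links}]
The first two conclusions are the case $k=n$ of Proposition~\ref{prop:norm}. The third follows by applying Proposition~\ref{prop:fiber} for $k=n,n-1,\dots,1$.
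\end{proof}

\section{Null-homotopic knots}\label{sec:knots}

We begin with the case in which the double cover is defined over all of $Y$.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $L$ be the preimage of $K$. A disk bounded by a component of $L$ projects to a null-homotopy of $K$. Each component of $L$ bounds a disk meeting the other algebraically zero times, so $L$ is weakly Brunnian. Its exterior $\widetilde X$ double covers $X$, so it is irreducible~\cite{MSY}.

A Seifert class $\phi$ for $K$ pulls back to a Seifert class $\widetilde\phi$ for $L$. On each boundary torus of $\widetilde X$, both $\lambda_i$ and the lift of the Seifert longitude of $K$ generate the kernel of $\widetilde\phi$. These slopes therefore agree, and the zero surgery $\widetilde Y_0$ on $L$ double covers $Y_0$. By (T1) and Theorem~\ref{thm:links},
\[
2x_{Y_0}(\phi)=x_{\widetilde Y_0}(\widetilde\phi)=x_{\widetilde X}(\widetilde\phi)-2=2x_X(\phi)-2.
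\]
This is (G1).

If $\phi$ is fibered on $Y_0$, then $\widetilde\phi$ is fibered on $\widetilde Y_0$, and hence on $\widetilde X$ by Theorem~\ref{thm:links}. The kernel of $\phi\colon\pi_1(X)\to\Z$ then has a finitely generated subgroup of index at most two, so it is finitely generated. By Stallings' theorem~\cite{Stallings}, $\phi$ is fibered on $X$. This is (G2).
\end{proof}

For Theorem~\ref{thm:relative} we embed $W$ in a new closed manifold over which the double cover extends. The new manifold depends on a chosen norm minimizing surface in $Y_0$. It is built so that surfaces in it can be mapped back to $X$.

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
By Theorem~\ref{thm:cover} we may assume that $\partial W\neq\emptyset$. Let $E$ be the exterior of $K$ in $W$, let $W_0$ be the zero surgery on $K$ in $W$, and let $V$ be the closure of $Y\setminus W$. Since $\partial W$ is incompressible in the irreducible manifold $X$, the manifold $E$ is irreducible and $X$ is not a solid torus. In particular $K$ is a non-trivial null-homotopic knot with irreducible exterior. By the main theorem of~\cite{NiR}, $Y_0$ contains no non-separating sphere.

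Fix a Seifert class $\phi$. Among norm minimizing surfaces in $Y_0$ that are dual to $\phi$, transverse to $\partial W$, and without sphere components, choose one, $\Sigma$, for which $c=\Sigma\cap\partial W$ has the fewest components. Write $\Sigma_W=\Sigma\cap W_0$ and $\Sigma_V=\Sigma\cap V$, and orient $c$ as $\partial\Sigma_W$.

Every component of $c$ is essential in $\partial W$. Otherwise we could compress $\Sigma$ along an innermost disk in $\partial W$ and discard any resulting spheres, which are null-homologous. This would reduce $|c|$ without increasing $x$. Since $\partial W$ is incompressible in $V$, it follows that $\Sigma_V$ has no disk components.\medskip

\noindent\textbf{Step 1: the new manifold.} Let $A\subset\partial W$ be a tubular neighborhood of $c$, and let $B$ be the closure of $\partial W\setminus A$. Let $\overline E$ be a mirror copy of $E$, and set
\[
D=E\cup_B\overline E.
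\]
The surface $B$ is incompressible in $E$, so $D$ is irreducible. Its boundary consists of the torus $\partial X$, its mirror $\overline{\partial X}$, and one torus for each component of $c$, namely the double of the corresponding annulus of $A$. There are at least two boundary tori, so all of them are incompressible. Let $r\colon D\to E$ be the folding map.

Attach the exterior of a trefoil to $\overline{\partial X}$ by any orientation reversing homeomorphism. If $c\neq\emptyset$, let $R$ be a connected surface of genus one with $|c|$ boundary components; otherwise let $R$ be empty. Attach $R\times S^1$ to the doubled annuli, matching $\partial R$ with $-c$ and the circle factor with the doubles of spanning arcs of $A$. Call the result $X'$. It is a union of irreducible manifolds along incompressible tori, so it is irreducible. Filling $\partial X'=\partial X$ along the meridian of $K$ gives a closed manifold $Y'$ containing $W$.

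Let $\psi\in H^1(W;\Z/2)$ define the given double cover. The class $r^*\psi$ vanishes on $\partial X$ and on $\overline{\partial X}$, since $K$ is null-homotopic in $W$. It also vanishes on each doubled arc. Moreover $\psi|_E$ extends over $W_0$, where $c$ bounds $\Sigma_W$, so the values of $\psi$ on the components of $c$ sum to zero. Hence $r^*\psi$ extends over the trefoil exterior, over $R\times S^1$, and over $\nu(K)$. The double cover of $W$ therefore extends to $Y'$, and Theorem~\ref{thm:cover} applies to $K\subset Y'$.\medskip

\noindent\textbf{Step 2: a surface in $D$.} The closed surface $\Sigma'=\Sigma_W\cup R$ lies in the zero surgery $Y'_0$ and has no sphere components. It is dual to a Seifert class $\phi'$ for $K\subset Y'$. By Theorem~\ref{thm:cover},
\[
x_{X'}(\phi')\leq x(\Sigma')+1=1-\chi(\Sigma_W)-\chi(R).
\]
The class $\phi'$ vanishes on the trefoil exterior and has norm $-\chi(R)$ on $R\times S^1$. So (T3) gives $x_D(\phi')\leq 1-\chi(\Sigma_W)$. By (T4), there is a surface $F\subset D$ dual to $\phi'$, without sphere or disk components, whose boundary consists of $c$ and one longitude of $K$, and which satisfies
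\begin{equation}\label{eq:F}
-\chi(F)\leq 1-\chi(\Sigma_W).
\end{equation}

\noindent\textbf{Step 3: mapping back to $X$.} Let $S=F\cup_c\Sigma_V$. Map $(S,\partial S)$ to $(X,\partial X)$ by $r$ on $F$ and by inclusion on $\Sigma_V$.

We claim that this map represents the class dual to $\phi$. The difference $F-(\Sigma\cap E)$ is a cycle in $(D,\partial X)$ whose class vanishes in $H_2(D,\partial D)$. It is therefore homologous in $(D,\partial X)$ to a combination of the other boundary tori of $D$. The map $r$ sends each of these tori either onto an annulus or onto $\partial X$, so their images vanish in $H_2(X,\partial X)$. This proves the claim.

No component of $F$ or of $\Sigma_V$ has positive Euler characteristic, so $x(S)=-\chi(S)$. By (T2) and~(\ref{eq:F}),
\[
x_X(\phi)\leq-\chi(F)-\chi(\Sigma_V)\leq 1-\chi(\Sigma)=x_{Y_0}(\phi)+1.
\]
Together with~(\ref{eq:cap}), this proves (G1).
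\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:clasp}]
Let $\Delta$ be the clasp disk, let $K=\partial\Delta$, and let $W=\nu(\Delta)$. The group $\pi_1(W)$ is free on elements $g_1,\dots,g_h$, where $g_a$ is represented by a loop in $\Delta$ that changes sheets exactly once, at the $a$th clasp.

Consider the double cover of $W$ defined by sending every $g_a$ to $1\in\Z/2$. Each clasp in this cover joins the two different lifts of $\Delta$, so both lifts are embedded disks. The algebraic intersection of one disk with the boundary of the other equals that of $K$ with the interior of $\Delta$, which is zero. Thus $K$ lifts to two unknots with linking number zero.

Next we show that $K$ meets every essential disk in $W$. In the universal cover of $W$, a lift $\widetilde\Delta$ is embedded and meets each knot $g_a^{\pm1}\widetilde K$ in a single point, where $\widetilde K=\partial\widetilde\Delta$. Since the $g_a$ generate $\pi_1(W)$, any two lifts of $K$ are joined by a chain of lifts in which consecutive members have linking number $\pm1$. Suppose that an essential disk in $W$ misses $K$. Two knots separated by a lift of that disk have linking number zero, so all lifts of $K$ lie in one component of the complement of the preimage of the disk. Then $\pi_1(W)$ fixes a vertex of the dual tree. This is impossible, because an essential disk in a handlebody determines a non-trivial splitting of its fundamental group.

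It follows that $\partial W$ is incompressible in $W\setminus K$. It also follows that $K$ lies in no ball in $W$, so the exterior of $K$ in $W$ is irreducible. Since $\Delta$ is totally knotted, $\partial W$ is then incompressible in $X$, and $X$ is irreducible. Theorem~\ref{thm:relative} applies.
\end{proof}

\begin{remark}
The hypotheses that separate these results from Ni's conjecture enter at three points. In a cover of higher degree, a disk bounded by one lift of $K$ is usually pierced by several other lifts, so the preimage of $K$ need not be weakly Brunnian. If the two lifts have non-zero linking number, then filling one of them creates a lens space summand instead of a non-separating sphere. Finally, if $\partial W$ compresses outside $W$, then the surface $S$ in the proof of Theorem~\ref{thm:relative} may have sphere components, and $-\chi(S)$ need not bound the norm.
\end{remark}

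\end{document}
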